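\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\uG}{\underline{\mathcal G}}
\newcommand{\uH}{\underline{\mathcal H}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\DTV}{d_{\mathrm{TV}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{On Computing Total Variation Distance and Entropy\\over Unbounded Horizons via Moment Compression}
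\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total variation distance between hidden Markov models observed forever, or for a number of steps written in binary. For any fixed number of hidden states, we approximate this distance within additive error $\eps$ in deterministic time polynomial in the input length and $1/\eps$. No mixing or positivity assumption is made. When the number of states is part of the input, we show that distinguishing distance at most $2^{-n}$ from distance at least $1-2^{-n}$ is NP-hard, so the known FPRAS for polynomial horizons does not extend. The algorithm rests on a compression scheme whose size is polylogarithmic in the inverse of its error, which lets us apply it inside repeated squaring. The same scheme computes $n$ digits of the entropy rate of any stationary hidden Markov model with a fixed number of states, in time polynomial in $n$ and the input length. It also compares latent-tree models with exponentially many leaves in time polynomial in their depth.
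\end{abstract}

\section{Introduction}

The \emph{total variation distance (TV-distance)} between distributions $\PP$ and $\QQ$ on a finite set $\Omega$ is
\[
 \DTV(\PP,\QQ)=\frac12\sum_{w\in\Omega}|\PP(w)-\QQ(w)|=1-\sum_{w\in\Omega}\min\{\PP(w),\QQ(w)\}.
\]
The last sum is twice the error probability of the best test between $\PP$ and $\QQ$ under equal priors.

A hidden Markov model (HMM) produces an infinite sequence of symbols. For two HMMs $\PP,\QQ$, let $d_T$ be the TV-distance between the laws of their first $T$ symbols. The sequence $d_T$ is nondecreasing, and its limit $d_\infty$ is the TV-distance between the laws of the entire outputs. We consider the following problem.

\begin{problem}[TV-distance at an unbounded horizon]\label{prob:main}
Approximate the TV-distance between two HMMs over the same alphabet.
\begin{itemize}
\item \textbf{Input}: The two models, an error bound $\eps\in(0,1)$, and a horizon $T$, which is either $\infty$ or a positive integer written in binary.
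\item \textbf{Output}: A number $\hat d$ with $|\hat d-d_T|\le\eps$.
\end{itemize}
\end{problem}

Two models may reveal their difference only after exponentially many steps. Even one informative sample can then be too long to write down, so Monte Carlo estimation does not solve the problem.

Chen and Kiefer~\cite{CK14} showed that $d_\infty$ can be approximated to any precision, without a bound on the running time, and that $d_\infty=1$ can be decided in polynomial time. For models that generate finite words, Kiefer~\cite{Kie18} proved that comparing the distance with a threshold is undecidable. He also proved that approximation, with the error bound written in binary, is $\#\mathsf P$-hard and in $\mathsf{PSPACE}$.

Polynomial horizons are now much better understood. Relative approximation schemes were found for product distributions and Markov chains~\cite{BGMMPV23,FGJW23,FLL24}, and then for mixtures of product distributions~\cite{FFYZ26}. Fu~\cite{Fu26} gave a deterministic framework for models with a constant number of latent states, based on compressing zonotopes. Bhattacharyya, Cormode, Fu, and Meel~\cite{BCFM26} gave an FPRAS for structured probabilistic circuits, which include HMMs with any number of states. The running times of these algorithms are polynomial in $T$, not in $\log T$. Fu names HMMs as a target for his framework and points to Kiefer's results as an obstacle.

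\paragraph{Computational model}
All parameters are rational, and running times count bit operations. We write $L\ge2$ for the bit length of the models and the horizon. The hidden dimension is a constant unless we say otherwise, and constant factors may depend on it. Entropies are measured in nats.

\medskip
We show that Problem~\ref{prob:main} is solvable in polynomial time for every fixed number of hidden states and is NP-hard in general. The algorithm is an instance of an abstract framework, developed in Section~\ref{sec:framework}, for nonnegative bilinear recursions that reuse their intermediate results.

The alternation of gates and compression follows~\cite{Fu26}; Tal and Vardy~\cite{TV13} use a similar alternation for polar codes. Our compression matches high-order moments in small cells using Carath\'eodory's theorem. This device appears in the cubature method of Litterer and Lyons~\cite{LL12} and in the subspace sketches of Li, Lin, and Woodruff~\cite{LLW23}. Complex neighborhoods of positive matrices were used by Ruelle~\cite{Rue79} and by Han and Marcus~\cite{HM06} to prove analyticity of Lyapunov exponents and entropy rates. Our contribution is to show that moment matching in \emph{multiplicative} cells has exponentially small error in every nonnegative context. It therefore survives repeated squaring without any contraction in the model.

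Our first application is to \emph{hidden Markov models}. An HMM with $k$ hidden states over the alphabet $[q]$ consists of a distribution $\pi$ on $[k]$ and nonnegative $k\times k$ matrices $M(b\mid a)$, for $b\in[q]$ and $a\in\{0\}\cup[q]$. For each $a$, the matrix $\sum_bM(b\mid a)$ must be stochastic. The output begins with $w\in[q]^T$ with probability
\[
 \PP(w)=\pi\,M(w_1\mid0)\,M(w_2\mid w_1)\cdots M(w_T\mid w_{T-1})\,\one .
\]
We call the model \emph{plain} if $M(b\mid a)=M(b)$ does not depend on $a$. Plain models are the labelled Markov chains of~\cite{CK14}. Dependence on the previous symbol lets the definition cover more: diagonal matrices give mixtures of Markov chains, an end symbol gives finite words, and a position stored in the symbol gives time-inhomogeneous models.

Write $\mathrm{Hel}^2_T=1-\sum_{w\in[q]^T}\sqrt{\PP(w)\QQ(w)}$ for the squared Hellinger distance, and $\mathrm{Hel}^2_\infty$ for its limit.

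\begin{theorem}[TV-distance between HMMs]\label{thm:hmm}
Let $K$ be a constant. There is a deterministic algorithm that, given two HMMs with $K$ hidden states in total, a horizon $T$ in binary or $T=\infty$, and $\eps,\delta\in(0,1)$, outputs a number $\hat d$ with
\[
 |\hat d-d_T|\le\eps\,(1-d_T)+\delta
\]
in time $(\eps^{-1}L\log(2/\delta))^{O(K^2)}$. The value $\mathrm{Hel}^2_T$ can be computed within additive error $\delta$ in time $(L\log(2/\delta))^{O(K^2)}$.
\end{theorem}

To our knowledge, Theorem~\ref{thm:hmm} is the first polynomial-time algorithm for Problem~\ref{prob:main} on HMMs with a fixed number of states. Its guarantee is stronger than additive: the optimal testing error $(1-d_T)/2$ is approximated in relative terms, down to exponentially small values. The Hellinger distance is also obtained with relative error, since it is either zero or at least $2^{-\poly(L)}$ (Lemma~\ref{lem:horizon}).

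For the TV-distance, the dependence on $1/\eps$ cannot be made polylogarithmic unless $\mathsf{FP}=\#\mathsf P$. Indeed, product distributions are HMMs with one hidden state, and their exact distance is $\#\mathsf P$-hard to compute~\cite{BGMMPV23}. The restriction on the number of states is also necessary.

\begin{theorem}[HMMs with many states]\label{thm:hard}
Given $n$ in unary and two plain HMMs over a binary alphabet, with all matrix entries in $\{0,\frac12,1\}$, it is NP-hard to distinguish $d_\infty\le2^{-n}$ from $d_\infty\ge1-2^{-n}$. The same holds for $d_T$ with $T$ in binary. On the other hand, for any two HMMs, $d_\infty$ can be computed within additive error $\delta$ in space $\poly(L,\log(2/\delta))$.
\end{theorem}

The hardness result of~\cite{Kie18} needs exponentially small error, whereas Theorem~\ref{thm:hard} rules out every constant additive error below $1/2$. In particular, the dependence on $T$ in the FPRAS of~\cite{BCFM26} cannot be made polylogarithmic unless $\mathsf{NP}\subseteq\mathsf{BPP}$. The space bound extends Kiefer's upper bound from finite to infinite words.

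Our second application is to the \emph{entropy rate}. A plain HMM is \emph{stationary} if $\pi\sum_bM(b)=\pi$. Its output $W_1,W_2,\ldots$ then has entropy rate $h=\lim_{T\to\infty}H(W_1,\ldots,W_T)/T$. Evaluating $h$ is a classical problem that goes back to Blackwell~\cite{Bla57}, and no general closed form is known.

\begin{theorem}[Entropy rate]\label{thm:entropy}
Let $K$ be a constant. There is a deterministic algorithm that, given a stationary plain HMM with $K$ hidden states and $\delta\in(0,1)$, computes its entropy rate within additive error $\delta$ in time $(L\log(2/\delta))^{O(K^2)}$.
\end{theorem}

The standard bounds of Birch~\cite{Bir62} enumerate all words of a given length, and that length depends on how quickly the model forgets its past. Transfer-operator methods, such as Pollicott's~\cite{Pol10}, converge much faster for strictly positive matrices, with constants that depend on the contraction. Theorem~\ref{thm:entropy} allows zero entries, periodicity, and exponentially slow mixing. We know of no earlier algorithm for this class that is polynomial in both $L$ and the number of digits.

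Our third application is to \emph{latent-tree models} on the complete $r$-ary tree of depth $n$. Such a model has a root distribution on $[k]$, a stochastic $k\times k$ matrix for each level, and an emission matrix. The root draws its state, every other vertex draws its state from that of its parent, and every leaf emits a symbol from $[q]$. Only the $r^n$ emitted symbols are observed. This is the broadcast process of tree reconstruction~\cite{EKPS00}. We assume that $r$ and $n$ are given in unary.

\begin{theorem}[Latent trees of exponential size]\label{thm:tree}
Let $K$ be a constant. Given two latent-tree models on the same tree, with $K$ hidden states in total, the TV-distance $d$ between their observations can be computed deterministically within error $\eps(1-d)+\delta$ in time $(\eps^{-1}L\log(2/\delta))^{O(K)}$. For either model, the mutual information between the root and the observations can be computed within error $\delta$ in time $(L\log(2/\delta))^{O(K)}$.
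\end{theorem}

The latent-tree algorithms of~\cite{Fu26,BCFM26} give relative error on arbitrary trees, in time polynomial in the number of vertices. On regular trees, Theorem~\ref{thm:tree} replaces that number by its logarithm, at the price of additive error.

\paragraph{Limitations and open problems}
Theorem~\ref{thm:hmm} does not give relative error when $d_T$ is exponentially small. Whether that is possible at unbounded horizons for fixed $K$ remains open. We also do not resolve the question of~\cite{Fu26} about deterministic algorithms that are polynomial in $K$ at polynomial horizons. Finally, Theorem~\ref{thm:hard} leaves the general case of Problem~\ref{prob:main} between NP-hardness and $\mathsf{PSPACE}$.

\section{Technical Overview}

We describe the ideas for two plain HMMs. Place their matrices in the two diagonal blocks of $K\times K$ matrices $M(b)$, and let $\G_T$ be the multiset of all products $M(w_1)\cdots M(w_T)$. The probabilities $\PP(w)$ and $\QQ(w)$ are nonnegative linear functions of the product indexed by $w$.

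\subsection{Repeated Squaring}

The identity $\G_{2T}=\{GH:G,H\in\G_T\}$ reaches an exponential horizon in polynomially many steps. To keep the multisets small, we compress after each step. The first compressed multiset, however, is used about $T$ times, so its error must be well below $1/T$. Zonotope compression and Lewis-weight sampling have size polynomial in the inverse error, and thus in $T$. We need size polylogarithmic in the inverse error.

\subsection{Compression in Multiplicative Cells}

We first replace $\min\{x,y\}$ by the smooth function $(x^{-r}+y^{-r})^{-1/r}$, with $r\approx1/\eps$. This function is analytic under \emph{relative} perturbations of $x$ and $y$ of size about $1/r$. The smoothing is applied once, to the probabilities of the entire word, so its error does not accumulate.

Now fix all of a word except one block. Since all matrices are nonnegative, changing every entry of the block's matrix by a factor $1\pm\rho$ changes $\PP(w)$ and $\QQ(w)$ by a factor $1\pm\rho$. This holds whatever the rest of the word is. On a multiplicative cell of width about $1/r$, the summand is therefore within relative error $O(2^{-\ell})$ of a polynomial of degree $\ell$ in the entries of the block.

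In each cell we keep a reweighted subset with the same moments up to degree $\ell$. This takes at most $(\ell+1)^{K^2}$ matrices. After discarding entries below $2^{-\ell}$, there are only $O(r\ell)^{K^2}$ cells. The error is thus exponentially small in $\ell$, while the size is polynomial in $\ell$.

\subsection{Infinite Horizons and Hardness}

The posterior probability that the output came from $\PP$ is a bounded martingale, so it has quiet stretches. By linear algebra, a small expected movement over a short stretch bounds the expected movement over the entire future. This reduces $T=\infty$ to a singly exponential horizon.

For hardness, we mix a distribution $A$ with a tiny multiple $\beta$ of the uniform distribution. If $A$ has full support, detecting the change takes about $\beta^{-2}$ samples. If $A$ misses a point, it takes about $\beta^{-1}$ samples, up to factors independent of $\beta$. A small HMM can sample from a distribution whose missing points are the satisfying assignments of a formula.

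\section{The Abstract Framework}\label{sec:framework}

We first specify the statistics to be preserved. We then give the compression procedure and show that its guarantee passes through nonnegative bilinear gates. Throughout this section the dimension $m$ is a constant, and inequalities between vectors are coordinatewise.

\subsection{Experiments and Regular Functions}

\begin{definition}[Experiment]
An \emph{experiment} is a finite multiset $\G\subseteq\R_{\ge0}^m$ whose sum $\Sigma(\G)=\sum_{g\in\G}g$ satisfies $\Sigma(\G)\le\one$. A \emph{test} is a pair $\alpha,\beta\in\R_{\ge0}^m$ with $\alpha+\beta\le\one$. For $\psi:\R_{\ge0}^2\to\R$, put
\[
 \psi_{\alpha,\beta}(\G)=\sum_{g\in\G}\psi(\inner\alpha g,\inner\beta g).
\]
\end{definition}

\begin{definition}[Regular function]\label{def:regular}
Let $0<\rho\le1/2$. A function $\psi:\R_{\ge0}^2\to\R$ is \emph{$\rho$-regular} if the following hold for all $x,y\ge0$.
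\begin{enumerate}
\item[(a)] $\psi(\lambda x,\lambda y)=\lambda\psi(x,y)$ for all $\lambda\ge0$.
\item[(b)] The function $(s,t)\mapsto\psi((1+s)x,(1+t)y)$ on $(-\rho,\rho)^2$ extends holomorphically to $\{(s,t)\in\mathbb C^2:|s|,|t|<\rho\}$, with absolute value at most $3(x+y)$.
\item[(c)] If $0\le x'\le x$ and $0\le y'\le y$, then
$|\psi(x,y)-\psi(x',y')|\le2\sqrt{(x+y)(x-x'+y-y')}$.
\end{enumerate}
\end{definition}

We measure the difference between experiments by the pseudometric
\[
 \Delta_\rho(\G,\HH)=\sup|\psi_{\alpha,\beta}(\G)-\psi_{\alpha,\beta}(\HH)|,
\]
where the supremum is over all $\rho$-regular $\psi$ and all tests $(\alpha,\beta)$.

\begin{lemma}\label{lem:regular}
The functions $\sqrt{xy}$ and $x\ln\frac{x+y}{x}$ are $\frac12$-regular. For every integer $r\ge1$, the function $\psi^{(r)}(x,y)=(x^{-r}+y^{-r})^{-1/r}$ is $\frac1{4r}$-regular and satisfies
\[
 2^{-1/r}\min\{x,y\}\le\psi^{(r)}(x,y)\le\min\{x,y\}.
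\]
All three functions are defined to be zero when $xy=0$.
\end{lemma}

The proof is a direct calculation, given in Appendix~\ref{app:regular}.

\subsection{Moment Compression}

\begin{lemma}[Compression of an experiment]\label{lem:compress}
Let $\G$ be an explicitly given rational experiment, let $1/\rho\ge2$ be an integer, and let $\eta\in(0,1)$. Let $\ell$ be the least integer with $2^\ell\ge81m^3/\eta^2$, and put
\[
 S=\big((2+2\ell/\rho)(\ell+1)\big)^m.
\]
One can deterministically compute an experiment $\uG$ with
\[
 |\uG|\le S,\qquad\Sigma(\uG)\le\Sigma(\G),\qquad\Delta_\rho(\G,\uG)\le\eta,
\]
in time polynomial in $S$ and the bit length of $\G$. The entries of $\uG$ have bit length $\poly(S,\log|\G|)$, regardless of the bit length of the entries of $\G$.
\end{lemma}

\begin{proof}
Discard zero vectors; if none remain, return the empty multiset. Put $\tau=2^{-\ell}$. For the error analysis, fix a $\rho$-regular function $\psi$ and a test $(\alpha,\beta)$. The construction does not depend on them.

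\emph{Rounding.} For $g\in\G$, let $\lambda_g$ be $\|g\|_1$ rounded down to a multiple of $\tau/|\G|$. Let $\hat g$ be $g/\|g\|_1$ with every coordinate rounded down to a multiple of $\tau$. Then $\lambda_g\hat g\le g$ and $\|\hat g\|_1\le1$. Since $\sum_g\|g\|_1\le m$,
\[
 \sum_g\|g-\lambda_g\hat g\|_1\le\sum_g\Big(\frac\tau{|\G|}+m\tau\|g\|_1\Big)\le2m^2\tau .
\]
By property (c) and the Cauchy--Schwarz inequality, replacing every $g$ by $\lambda_g\hat g$ changes $\psi_{\alpha,\beta}$ by at most
\begin{equation}\label{eq:round}
 2\sum_g\sqrt{\|g\|_1\,\|g-\lambda_g\hat g\|_1}\le2\sqrt{2m^3\tau}\le3\sqrt{m^3\tau}.
\end{equation}

\emph{Cells.} Put $\theta=1+\rho/2$. Every coordinate of $\hat g$ is either zero or lies in an interval $[\tau\theta^j,\tau\theta^{j+1})$ with $j\ge0$ and $\tau\theta^j\le1$. There are at most $1+\ell\ln2/\ln\theta\le1+2\ell/\rho$ such intervals. Group the vectors by these choices, one for each coordinate. This gives at most $(2+2\ell/\rho)^m$ cells. Every cell $C$ has a lower corner $c\ge0$ with
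\begin{equation}\label{eq:cell}
 c\le\hat g\le\theta c\qquad\text{for all }g\in C.
\end{equation}

\emph{Moment matching.} For each cell $C$, consider the following system in nonnegative variables $(\lambda'_g)_{g\in C}$:
\begin{equation}\label{eq:moments}
 \sum_{g\in C}\lambda'_g\,p(\hat g)=\sum_{g\in C}\lambda_g\,p(\hat g)
 \qquad\text{for every monomial $p$ of degree at most }\ell .
\end{equation}
It has at most $(\ell+1)^m$ equations and is satisfied by $\lambda'=\lambda$. Compute a basic feasible solution, which takes polynomial time~\cite{GLS88}. It has at most $(\ell+1)^m$ nonzero entries. Let $\uG$ consist of the nonzero vectors $\lambda'_g\hat g$ from all cells.

We have $|\uG|\le S$. The equations of degree one give $\Sigma(\uG)=\sum_g\lambda_g\hat g\le\Sigma(\G)$. All data in~\eqref{eq:moments} are multiples of $\tau^{\ell+1}/|\G|$ in $[0,m]$, so Cramer's rule gives the bound on bit lengths.

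\emph{Error in one cell.} Fix a cell with lower corner $c$, and put $x=\inner\alpha c$ and $y=\inner\beta c$. Then $x+y\le\|c\|_1\le1$. By~\eqref{eq:cell}, for $g\in C$ we can write
\[
 \inner\alpha{\hat g}=(1+s_g)x,\qquad\inner\beta{\hat g}=(1+t_g)y,\qquad s_g,t_g\in[0,\rho/2].
\]
Here $s_g$ and $t_g$ are affine functions of $\hat g$; we take $s_g=0$ if $x=0$, and $t_g=0$ if $y=0$.

Let $F$ be the holomorphic extension in property (b), and let $F_j$ be the homogeneous part of degree $j$ in its Taylor series. The function $z\mapsto F(zs_g,zt_g)$ is holomorphic and bounded by $3$ on $|z|<2$. Cauchy's estimate gives $|F_j(s_g,t_g)|\le3\cdot2^{-j}$, and hence
\[
 \Big|\psi(\inner\alpha{\hat g},\inner\beta{\hat g})-\sum_{j\le\ell}F_j(s_g,t_g)\Big|\le3\tau .
\]
The truncated sum is a polynomial of degree at most $\ell$ in $\hat g$, the same for all $g\in C$. By~\eqref{eq:moments}, it has the same weighted sum under $\lambda$ and $\lambda'$. Also $\sum_{g\in C}\lambda'_g=\sum_{g\in C}\lambda_g$. By property (a), changing the weights in this cell therefore changes $\psi_{\alpha,\beta}$ by at most $6\tau\sum_{g\in C}\lambda_g$.

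The sum over all cells is at most $6m\tau$. Together with~\eqref{eq:round}, the total error is at most $9\sqrt{m^3\tau}\le\eta$.
\end{proof}

\subsection{Positive Gates}

\begin{definition}[Positive gate]
A bilinear map $B:\R^m\times\R^m\to\R^m$ is \emph{positive} if $B(g,h)_k=\sum_{i,j}b_{kij}g_ih_j$ with nonnegative rational coefficients. For multisets, write $B(\G,\HH)=\{B(g,h):g\in\G,\ h\in\HH\}$. A \emph{positive gate} is specified by positive maps $B_1,\ldots,B_p$ and outputs the multiset union
\[
 \biguplus_{u=1}^pB_u(\G_u,\HH_u).
\]
Its \emph{weight} is the sum of all coefficients of $B_1,\ldots,B_p$.
\end{definition}

\begin{lemma}\label{lem:gate}
Consider a positive gate of weight at most $W$ whose inputs are experiments. Replace each input $\G$ by an experiment $\uG$ with $\Sigma(\uG)\le\Sigma(\G)$ and $\Delta_\rho(\G,\uG)\le e$. Then the sum of the output does not increase in any coordinate, and the output changes by at most $2We$ in $\Delta_\rho$.
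\end{lemma}

\begin{proof}
The first claim follows from $\Sigma(B(\G,\HH))=B(\Sigma(\G),\Sigma(\HH))$ and positivity. Since $\psi_{\alpha,\beta}$ is additive over unions, it suffices to prove the second claim for one map $B$ of weight $W$.

Fix a regular function $\psi$, a test $(\alpha,\beta)$, and a vector $h\in\HH$. Put $w_h=\sum_{k,i,j}b_{kij}h_j$. If $w_h=0$, then $B(\cdot,h)=0$. Otherwise, the linear forms
\[
 g\mapsto\inner\alpha{B(g,h)}/w_h,\qquad g\mapsto\inner\beta{B(g,h)}/w_h
\]
have nonnegative coefficient vectors whose sum is at most $\one$, so they form a test. By homogeneity, replacing $\G$ by $\uG$ changes the contribution of $h$ to $\psi_{\alpha,\beta}(B(\G,\HH))$ by at most $w_he$. Since $\Sigma(\HH)\le\one$, we have $\sum_hw_h\le W$. Thus
\[
 \Delta_\rho(B(\G,\HH),B(\uG,\HH))\le We.
\]
The same argument in the second input gives $\Delta_\rho(B(\uG,\HH),B(\uG,\uH))\le We$.
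\end{proof}

\subsection{Abstract Algorithm}

\begin{definition}[Positive circuit]
A \emph{positive circuit} consists of explicitly given rational experiments, called leaves, and a sequence of positive gates with outputs $\G_1,\ldots,\G_N$. Each input of a gate is a leaf or an earlier output, and may be used any number of times. We require every $\G_i$ to be an experiment. The output of the circuit is $\G^{\mathrm{root}}=\G_N$.
\end{definition}

In the framework of~\cite{Fu26}, the running time is polynomial in an error weight that doubles when a multiset is multiplied by itself. The next theorem allows such reuse.

\begin{theorem}\label{thm:abstract}
Given a positive circuit of bit length $L$ in dimension $m$, an integer $1/\rho\ge2$, and $\delta\in(0,1)$, one can deterministically compute an experiment $\uG$ with $\Delta_\rho(\G^{\mathrm{root}},\uG)\le\delta$ in time $(\rho^{-1}L\log(2/\delta))^{O(m)}$.
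\end{theorem}

\begin{proof}
Let $W\ge1$ bound the weights of all gates, and put $\eta=\delta(2W+1)^{-N}$. The algorithm stores the leaves exactly. For $i=1,\ldots,N$, it applies gate $i$ to the stored inputs, compresses the result by Lemma~\ref{lem:compress} with error $\eta$, and stores it as $\uG_i$. It returns $\uG_N$.

We claim that
\[
 \Sigma(\uG_i)\le\Sigma(\G_i)\qquad\text{and}\qquad\Delta_\rho(\G_i,\uG_i)\le(2W+1)^i\eta .
\]
Assume this for all earlier gates. By Lemma~\ref{lem:gate}, the multiset before compression has sum at most $\Sigma(\G_i)$, so it is an experiment. It is within $2W(2W+1)^{i-1}\eta$ of $\G_i$. Compression does not increase the sum and adds at most $\eta$ to the error. This proves the claim, and the case $i=N$ gives the error bound.

Since $N$ and $\log W$ are $O(L)$, the parameter $\ell$ in Lemma~\ref{lem:compress} is $O(L^2+\log(2/\delta))$. Hence $S=(\rho^{-1}L\log(2/\delta))^{O(m)}$. Each gate forms at most $L\max\{L,S\}^2$ vectors. The stored entries have bit length $\poly(L,S)$ at every gate, by the last assertion of Lemma~\ref{lem:compress}. The total time is $\poly(L,S)$.
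\end{proof}

\begin{corollary}\label{cor:stats}
Given a positive circuit and a rational test $(\alpha,\beta)$, of total bit length $L$, write $x_g=\inner\alpha g$ and $y_g=\inner\beta g$ for $g\in\G^{\mathrm{root}}$.
\begin{enumerate}
\item[(i)] The sum $V=\sum_g\min\{x_g,y_g\}$ can be computed within error $\eps V+\delta$ in time $(\eps^{-1}L\log(2/\delta))^{O(m)}$.
\item[(ii)] The sums $\sum_g\sqrt{x_gy_g}$ and $\sum_gx_g\ln\frac{x_g+y_g}{x_g}$ can be computed within error $\delta$ in time $(L\log(2/\delta))^{O(m)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), put $r=\lceil1/\eps\rceil$, so that $2^{1/r}\le1+\eps$. Apply Theorem~\ref{thm:abstract} with $\rho=1/(4r)$ and error $\delta/2$. Return the sum $\underline V$ of the minima over $\uG$. By Lemma~\ref{lem:regular},
\begin{align*}
 \underline V&\le2^{1/r}\psi^{(r)}_{\alpha,\beta}(\uG)\le2^{1/r}(V+\delta/2)\le(1+\eps)V+\delta,\\
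 \underline V&\ge\psi^{(r)}_{\alpha,\beta}(\uG)\ge2^{-1/r}V-\delta/2\ge(1-\eps)V-\delta .
\end{align*}
For (ii), take $\rho=1/2$ and error $\delta/2$. Evaluate each term on $\uG$ to precision $\delta/(2|\uG|)$, which takes polynomial time.
\end{proof}

\section{Applications}

For each application we describe a positive circuit and the tests to be evaluated on its output.

\subsection{Hidden Markov Models}\label{sec:hmm}

We first reduce the infinite horizon to a finite one. The following lemma holds for any number of states.

\begin{lemma}[A singly exponential horizon suffices]\label{lem:horizon}
Given two HMMs and $\delta\in(0,1)$, one can compute in polynomial time an integer $T_\delta$ of bit length $\poly(L)+O(\log(1/\delta))$ such that
\[
 0\le d_\infty-d_{T_\delta}\le\delta,\qquad0\le\mathrm{Hel}^2_\infty-\mathrm{Hel}^2_{T_\delta}\le\delta .
\]
Moreover, for every $T\le\infty$, the values $d_T$ and $\mathrm{Hel}^2_T$ are either both zero or both at least $2^{-\poly(L)}$.
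\end{lemma}

\begin{proof}
Add the previous symbol to the hidden state and take the disjoint union of the two models. This gives a plain model with $n=\poly(L)$ states, matrices $A(b)$, and two initial distributions $u^\PP,u^\QQ$. Let $D\le2^L$ be a common denominator of all its parameters. Write $A(w)=A(w_1)\cdots A(w_s)$. For a row vector $y\in\R^n$, put
\[
 \|y\|_{(s)}=\sum_{w\in[q]^s}|yA(w)\one|.
\]
This is nondecreasing in $s$, because $\sum_bA(b)\one=\one$.

\emph{Short words control all words.} We claim that
\begin{equation}\label{eq:short}
 \|y\|_{(s)}\le\kappa\|y\|_{(n)}\quad\text{for all $y$ and $s$},\qquad\text{where }\kappa=n\cdot n!\cdot D^{n^2}.
\end{equation}
The span of $\{A(w)\one:|w|\le s\}$ stops growing forever once it fails to grow for one step. So, as in the classical equivalence test for automata~\cite{Paz71}, the span of all vectors $A(w)\one$ has a basis $A(z_1)\one,\ldots,A(z_p)\one$ with $p\le n$ and $|z_i|<n$.

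Choose signs such that $\|y\|_{(s)}=yv$ for $v=\sum_{w\in[q]^s}\pm A(w)\one$. The vector $v$ lies in this span and in $[-1,1]^n$. Write $v=\sum_ic_iA(z_i)\one$. The basis matrix has a nonsingular $p\times p$ submatrix, whose entries are multiples of $D^{-n}$ in $[0,1]$. Its determinant has absolute value at least $D^{-n^2}$, so Cramer's rule gives $|c_i|\le n!\,D^{n^2}$. Since $|yA(z_i)\one|\le\|y\|_{(n)}$, we obtain~\eqref{eq:short}.

\emph{A martingale.} For a finite word $w$, let
\[
 X(w)=\frac{\PP(w)-\QQ(w)}{\PP(w)+\QQ(w)},
\]
with $X(w)=0$ if the denominator vanishes. Draw an infinite word from $(\PP+\QQ)/2$, and let $X_t$ be the value of $X$ on its first $t$ symbols. Then $(X_t)$ is a martingale with values in $[-1,1]$, and
\[
 d_t=\E|X_t|,\qquad\mathrm{Hel}^2_t=1-\E\sqrt{1-X_t^2}.
\]
Both sequences are nondecreasing by Jensen's inequality. Put
\[
 y_w=\big(u^\PP-u^\QQ-X(w)(u^\PP+u^\QQ)\big)A(w).
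\]
Expanding the expectation gives $\E|X_{t+s}-X_t|=\frac12\sum_{w\in[q]^t}\|y_w\|_{(s)}$. By~\eqref{eq:short},
\begin{equation}\label{eq:future}
 \E|X_{t+s}-X_t|\le\kappa\,\E|X_{t+n}-X_t|\qquad\text{for all }s,t\ge0.
\end{equation}

Let $J=\lceil4\kappa^2/\delta^4\rceil$ and $T_\delta=nJ$. Martingale increments are orthogonal, so $\sum_{j<J}\E(X_{(j+1)n}-X_{jn})^2\le1$. Hence some $t\le T_\delta$ satisfies $\E|X_{t+n}-X_t|\le J^{-1/2}$. For this $t$ and every $s$, inequality~\eqref{eq:future} gives $\E|X_{t+s}-X_t|\le\delta^2/2$. It follows that
\[
 d_{t+s}-d_t\le\delta,\qquad
 \mathrm{Hel}^2_{t+s}-\mathrm{Hel}^2_t\le\E\sqrt{2|X_{t+s}-X_t|}\le\delta .
\]
Letting $s\to\infty$ and using monotonicity proves the first assertion.

Finally, $d_s=\frac12\|u^\PP-u^\QQ\|_{(s)}$. If $d_T>0$, then~\eqref{eq:short} shows that $d_{\min\{T,n\}}>0$. The latter is a multiple of $D^{-n-1}/2$ and is at most $d_T$. The standard inequalities $d_T^2/2\le\mathrm{Hel}_T^2\le d_T$ complete the proof.
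\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hmm}]
Suppose first that $T$ is finite. Let $M(b\mid a)$ be the $K\times K$ block-diagonal matrix containing the matrices of the two models. We view such matrices as vectors in dimension $m=K^2$. For $t\ge1$, $a\in\{0\}\cup[q]$, and $b\in[q]$, define
\[
 \G_t[a,b]=\{M(w_1\mid a)M(w_2\mid w_1)\cdots M(w_t\mid w_{t-1}):w\in[q]^t,\ w_t=b\}.
\]
The sum of $\biguplus_b\G_t[a,b]$ is a stochastic matrix. So this union and each of its parts are experiments.

The leaves are $\G_1[a,b]=\{M(b\mid a)\}$ and $\{I\}$. Splitting a word after position $s$ gives
\[
 \G_{s+t}[a,b]=\biguplus_{c\in[q]}\{GH:G\in\G_s[a,c],\ H\in\G_t[c,b]\}.
\]
This is a positive gate, since matrix multiplication is a positive bilinear map. Following the binary expansion of $T$, we obtain all $\G_T[a,b]$ with $O(q^2\log(2T))$ gates. One further gate, multiplying by $\{I\}$, forms $\G^{\mathrm{root}}=\biguplus_b\G_T[0,b]$. The circuit has bit length $\poly(L)$.

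Extend the two initial distributions by zeros to vectors $\pi^\PP,\pi^\QQ\in\R^K$ with disjoint supports. Put $\alpha_{ij}=\pi^\PP_i$ and $\beta_{ij}=\pi^\QQ_i$. This is a test. On the element of $\G^{\mathrm{root}}$ indexed by $w$, it takes the values $\PP(w)$ and $\QQ(w)$. Corollary~\ref{cor:stats} therefore computes $1-d_T$ and $1-\mathrm{Hel}^2_T$ with the stated errors and running times.

For $T=\infty$, put $\delta'=\delta/3$ and run this algorithm with horizon $T'=T_{\delta'}$ and additive error $\delta'$. By Lemma~\ref{lem:horizon},
\[
 |\hat d-d_\infty|\le\eps(1-d_{T'})+2\delta'\le\eps(1-d_\infty)+\delta .
\]
The error in the squared Hellinger distance is at most $2\delta'$.
\end{proof}

\subsection{Entropy Rate}

The conditional entropy of the next symbol is a sum of regular statistics of the past. We evaluate it after an exponentially long past.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
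Let $h_t=H(W_{t+1}\mid W_1,\ldots,W_t)$. By stationarity, $h_t$ decreases to $h$. We recall the standard bound on the rate of convergence, which follows from the inequalities of~\cite{Bir62}.

Extend the process to negative times, and let $S_0$ be the hidden state just before $W_1$ is emitted. By the Markov property,
\[
 H(W_{t+1}\mid W_1,\ldots,W_t,S_0)=H(W_{t+1}\mid(W_i)_{i\le t},S_0)\le H(W_{t+1}\mid(W_i)_{i\le t})=h .
\]
The chain rule now gives
\[
 (T+1)h_T\le H(W_1,\ldots,W_{T+1})\le H(S_0)+(T+1)h .
\]
Thus $0\le h_T-h\le(\ln K)/(T+1)$. Take $T=\lceil2K/\delta\rceil$, so that this difference is at most $\delta/2$.

The circuit of Section~\ref{sec:hmm}, applied to the single model, outputs the products $M(w)=M(w_1)\cdots M(w_T)$ for $w\in[q]^T$. For $b\in[q]$, let $v_b=M(b)\one\in[0,1]^K$, and put
\[
 x_{w,b}=\pi M(w)v_b,\qquad y_{w,b}=\pi M(w)(\one-v_b).
\]
Then $x_{w,b}=\PP(wb)$ and $x_{w,b}+y_{w,b}=\PP(w)$. Hence
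\[
 h_T=\sum_{b\in[q]}\ \sum_{w\in[q]^T}x_{w,b}\ln\frac{x_{w,b}+y_{w,b}}{x_{w,b}} .
\]
For each $b$, the coefficients $\alpha_{ij}=\pi_i(v_b)_j$ and $\beta_{ij}=\pi_i(1-(v_b)_j)$ form a test. Compute each inner sum within $\delta/(2q)$ by Corollary~\ref{cor:stats}(ii). The circuit has bit length $\poly(L,\log(2/\delta))$ and dimension $K^2$, which gives the stated running time.
\end{proof}

\subsection{Latent-Tree Models}

All subtrees of a given height have the same law conditional on their root. They can therefore share one gate output.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Index $m=K$ coordinates by the hidden states of the two models. For an observation $w$ on a subtree of height $t$, let $g_t(w)_i$ be its probability given that the root of the subtree has state $i$. Let $\G_t$ be the multiset of these vectors. Then $\Sigma(\G_t)=\one$.

The leaf $\G_0$ consists of the $q$ columns of the stacked emission matrices. Let $A_t$ be the block-diagonal transition matrix from height $t$ to height $t-1$. Conditional independence of the subtrees gives
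\[
 g_t(w^1,\ldots,w^r)=\bigodot_{j=1}^rA_t\,g_{t-1}(w^j),
\]
where $\odot$ is the coordinatewise product. Starting from $\{\one\}$, we obtain $\G_t$ by applying the positive map $(g,h)\mapsto g\odot A_th$ exactly $r$ times, always with second input $\G_{t-1}$. Every intermediate multiset has sum $\one$. This is a positive circuit with $rn$ gates and output $\G_n$.

The two root distributions, extended by zeros, form a test that returns the two probabilities of the observation. Corollary~\ref{cor:stats}(i) gives the claim about TV-distance.

For a model with root distribution $\pi$, the conditional entropy of the root given the observation is
\[
 \sum_i\sum_{g\in\G_n}\pi_ig_i\ln\frac{\pi_ig_i+\sum_{j\ne i}\pi_jg_j}{\pi_ig_i}.
\]
Compute each inner sum within $\delta/(2K)$ by Corollary~\ref{cor:stats}(ii). Subtract the total from $H(\pi)$, evaluated within $\delta/2$.
\end{proof}

\section{Models with Many States}

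We now allow the number of hidden states to grow with the input.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Construction.} Let $\varphi$ be a 3-CNF formula with $n$ variables and $c$ clauses, each on three distinct variables. By repeating clauses, assume that $c$ is a power of two. Let $U$ be uniform on $\{0,1\}^n$. Let $A$ be the distribution obtained by choosing a uniform clause and then a uniform assignment that violates it. Thus
\[
 A(x)=\frac8c\,U(x)\cdot\#\{\text{clauses violated by }x\}.
\]
Put
\[
 \beta=2^{-4n-c},\qquad\gamma=2^{-2n-1}\beta,\qquad P=(1-\beta)A+\beta U .
\]

Both models run in rounds. At the start of a round, a model stops with probability $\gamma$, after which it prints only zeros. Otherwise it prints a $1$ and then an assignment. The model $\PP$ draws this assignment from $P$, and $\QQ$ draws it from $A$.

Each decision is made by a fixed number of fair coin flips, during which the model prints zeros. This applies to the decision to stop, the choice between $A$ and $U$, and the choice of a clause. We pad with zeros so that all branches in both models have the same timing. A state records the position in the round, whether the relevant coins have all been heads, and the clause or branch chosen so far. The models are therefore plain, have polynomial size, and have entries in $\{0,\frac12,1\}$.

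The output determines, and is determined by, the number $N$ of completed rounds and their assignments. In both models $N$ has the same geometric law, with $\E N\le1/\gamma$. Hence
\[
 d_\infty=\E_N\,\DTV(P^{\otimes N},A^{\otimes N}).
\]

\emph{Unsatisfiable formulas.} In this case $A(x)\ge8U(x)/c$ for every $x$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence gives
\[
 \mathrm{KL}(P\,\|\,A)\le\beta^2\sum_x\frac{(U(x)-A(x))^2}{A(x)}
 =\beta^2\Big(\sum_x\frac{U(x)^2}{A(x)}-1\Big)\le\frac{\beta^2c}8 .
\]
By the inequalities of Pinsker and Jensen,
\[
 d_\infty\le\E\sqrt{N\beta^2c/16}\le\sqrt{\beta^2c/\gamma}=2^{-n}\sqrt{2c\,2^{-c}}\le2^{-n}.
\]

\emph{Satisfiable formulas.} Let $x^*$ satisfy $\varphi$. Then $A(x^*)=0$, so $\QQ$ never prints $x^*$ as an assignment. Each round of $\PP$ stops with probability $\gamma$ and prints $x^*$ with probability
\[
 (1-\gamma)\beta2^{-n}\ge2^n\gamma .
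\]
The probability that $\PP$ stops before printing $x^*$ is at most $1/(1+2^n)$. Thus $d_\infty\ge1-2^{-n}$.

For a finite horizon, take $T=T_{2^{-n}}$ from Lemma~\ref{lem:horizon}. The two cases then give $d_T\le2^{-n}$ and $d_T\ge1-2^{1-n}$. This proves the claim with parameter $n-1$.

\emph{The space bound.} We use the following theorem of Kiefer~\cite{Kie18}. Given two labelled Markov chains that generate finite words, and an error bound written in binary, their TV-distance can be approximated within that bound in polynomial space.

Convert the given models to plain ones, as in Lemma~\ref{lem:horizon}. Put $T=T_{\delta/3}$, and let both models terminate with probability $\zeta=\delta/(3T)$ before each step. The resulting finite-word models have description length $\poly(L,\log(2/\delta))$. Their distance is $\sum_{t\ge0}\zeta(1-\zeta)^td_t$. This is at most $d_\infty$, and at least
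\[
 (1-\zeta)^Td_T\ge d_T-\delta/3\ge d_\infty-2\delta/3 .
\]
Applying Kiefer's algorithm with error $\delta/3$ finishes the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:regular}}\label{app:regular}

All three functions are continuous and homogeneous, so property (a) holds. Property (b) is trivial when $xy=0$, so we assume $x,y>0$ when checking it. Logarithms and powers of complex numbers use the principal branch. For property (c), write $e=x-x'+y-y'$, and note that $e\le x+y$.

\paragraph{The function $\sqrt{xy}$}
The extension is $\sqrt{xy}\sqrt{1+s}\sqrt{1+t}$. For $|s|,|t|<1/2$, its absolute value is at most $\frac32\sqrt{xy}\le x+y$. Also
\[
 0\le\sqrt{xy}-\sqrt{x'y'}\le\sqrt{xy-x'y'}\le\sqrt{(x+y)e}.
\]

\paragraph{The function $\psi(x,y)=x\ln\frac{x+y}x$}
For $|s|,|t|<1/2$, put $\sigma=(sx+ty)/(x+y)$, so that $|\sigma|<1/2$. The extension is
\[
 (1+s)x\Big(\ln\frac{x+y}x+\ln(1+\sigma)-\ln(1+s)\Big).
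\]
We have $\psi(x,y)\le y$, and $|\ln(1+z)|\le\ln2$ for $|z|\le1/2$. The extension is therefore bounded by $\frac32(y+2x\ln2)\le3(x+y)$.

As a function of $x$, $\psi$ is nondecreasing, concave, and zero at $x=0$, so it is subadditive. As a function of $y$, it is nondecreasing and $1$-Lipschitz. Using $\ln(1+z)\le\sqrt z$ for $z\ge0$, we obtain
\[
 0\le\psi(x,y)-\psi(x',y')\le\psi(x-x',y)+(y-y')\le\sqrt{(x-x')y}+e\le2\sqrt{(x+y)e}.
\]

\paragraph{The function $\psi^{(r)}$}
The sum $x^{-r}+y^{-r}$ lies between its larger term and twice that term. This gives the comparison with $\min\{x,y\}$.

For $|s|<1/(4r)$, we have $|\ln(1+s)|\le|s|/(1-|s|)\le1/(3r)$. Hence $|(1+s)^{-r}-1|\le\exp(1/3)-1<1/2$, and the same holds for $t$. It follows that
\[
 x^{-r}(1+s)^{-r}+y^{-r}(1+t)^{-r}=(x^{-r}+y^{-r})(1+\sigma),
\]
where $\sigma$ is holomorphic in $(s,t)$ and $|\sigma|<1/2$. The extension is $\psi^{(r)}(x,y)(1+\sigma)^{-1/r}$, whose absolute value is at most $2\min\{x,y\}\le x+y$.

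Finally, the partial derivatives of $\psi^{(r)}$ are $(\psi^{(r)}/x)^{r+1}$ and $(\psi^{(r)}/y)^{r+1}$. Both lie in $[0,1]$. Thus the difference in property (c) is at most $e\le\sqrt{(x+y)e}$. \qed

\end{document}
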